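# Normal bundles of exceptional curves: a complete classification

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which vector bundles occur as normal bundles of smooth exceptional curves, in every dimension and every genus. A bundle $N$ on a smooth projective curve $C$ occurs if and only if $\deg N+\deg M<0$ for every subbundle $M\subseteq N$ and, when $C$ is rational, $\deg N\le-\operatorname{rk}N$. These conditions were known to be necessary, by work of Nakayama and Ando and by deformation theory. To prove that they are sufficient, we add nonlinear terms to the transition functions of $N$. In genus zero, two coordinate charts and one nonlinear transition function suffice. In positive genus, we produce the functions needed for the blow-down by showing that a general weighted homogeneous gluing is ample.

## 1. Introduction

A compact curve $C$ in a complex manifold $X$ is *exceptional* if it can be blown down. This means that a neighborhood of $C$ has a proper holomorphic map onto a normal complex space which sends $C$ to a point and is an isomorphism between the complements. When $\dim X\ge3$, such a map is a small resolution of an isolated singularity. For smooth $C$, the first invariant of the embedding is the normal bundle, and the classical criterion is stated in terms of it [Gr].

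**Theorem (Grauert 1962).** *If the normal bundle of $C$ is negative, that is, has ample dual, then $C$ is exceptional.*

The converse holds on surfaces but fails on threefolds. Laufer [La] glued two copies of $\mathbb C^3$ by
$$\tilde t=1/t,\qquad \tilde x=t^{-1}x,\qquad \tilde y=t^3y+x^2+t^2x^3,$$
and showed that the curve $x=y=0$, with normal bundle $\mathcal O(1)\oplus\mathcal O(-3)$, is exceptional. The nonlinear terms prevent the curve from moving in its positive direction. There is a limit to how much positivity can be absorbed in this way [Nak, An1, An2].

**Theorem (Nakayama 1990, Ando 1991 and 1996).** *The normal bundle $N$ of a smooth exceptional curve satisfies*
$$\deg N+\deg M<0\quad\text{for every subbundle }0\subseteq M\subseteq N.\tag{I}$$

An exceptional curve cannot move, which forces $\chi(N)\le0$. In positive genus this follows from (I). For rational curves it is a second condition:
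$$\deg N\le-\operatorname{rk}N\quad\text{if }C\cong\mathbb P^1.\tag{II}$$

Are there any other obstructions? Ando obtained existence results, including transition functions for the extremal threefold case $\mathcal O(n)\oplus\mathcal O(-2n-1)$. Stevens [St] recovered these examples and found new ones by smoothing partial resolutions of surface singularities. Du and Fang [DF] extended the inequalities to certain exceptional sets of higher dimension. (We rely on [St, DF] for our account of the work of Nakayama and Ando.) To our knowledge, the question has remained open in general dimension, even for rational curves.

Our main result is that there are no other obstructions.

**Theorem 1.** *Let $C$ be a smooth connected complex projective curve, and let $N$ be a vector bundle of rank $r\ge1$ on $C$. There is a complex manifold containing $C$ as an exceptional curve with normal bundle $N$ if and only if* (I) *and* (II) *hold.*

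Neither $C$ nor $N$ is assumed to be general. For rational curves the answer can be read off from the splitting type.

**Corollary.** *The bundle $\bigoplus_{i=1}^r\mathcal O(n_i)$ is the normal bundle of an exceptional $\mathbb P^1$ if and only if*
$$\sum_i n_i+\sum_i\max(n_i,0)<0\qquad\text{and}\qquad\sum_i(n_i+1)\le0 .$$

| $\dim X$ | splitting type | (I) | (II) | occurs |
|---|---|---|---|---|
| 3 | $(1,-3)$ | holds | holds | yes (Laufer) |
| 3 | $(2,-4)$ | fails | holds | no |
| 4 | $(1,-1,-2)$ | holds | fails | no |
| 4 | $(1,1,-5)$, $(2,0,-5)$, $(2,-2,-3)$ | holds | holds | yes |
| 5 | $(1,1,1,-7)$, $(2,1,-3,-4)$ | holds | holds | yes |

*Table 1. Some splitting types near the boundary.*

The existence statement is the union of the next two theorems.

**Theorem 2.** *A bundle of rank $r$ on $\mathbb P^1$ satisfying* (I) *and* (II) *is the normal bundle of an exceptional curve $x=y=0$ in a manifold glued from two copies of $\mathbb C^{r+1}$ by*
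$$\tilde t=1/t,\qquad \tilde x_i=t^{-m_i}x_i\ \ (1\le i\le r-1),\qquad \tilde y=t^by+F(t,x).\tag{1}$$
*Here $m_i\ge0$, $b\ge1$, and $F$ is holomorphic on $\mathbb C^*\times\mathbb C^{r-1}$.*

**Theorem 3.** *Let $C$ have genus $g\ge1$. A bundle of rank $r$ on $C$ satisfying* (I) *is the normal bundle of an exceptional section of an algebraic $\mathbb A^r$-bundle over $C$.*

In dimension three, gluings of the form (1) and their blow-down by global holomorphic functions were developed by Laufer [La], Ferrari [Fe] and Curto [Cu]. We also use an idea of Pinkham [Pi], extended in [St]: to construct $X$ as the total space of a deformation in which the compact curves disappear.

In positive genus the difficulty is that the positive part of $N$ need not split. We move its degree onto rational curves attached at freely chosen points of $C$. If the gluing we want did not exist, the failure would single out a fixed divisor class on $C$. The degeneration would then force this class to vary with the chosen points.

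Section 2 sets up the gluing constructions. Section 3 proves the necessity of (I) and (II) for complex manifolds, together with two lemmas on families. Sections 4 and 5 prove Theorems 2 and 3, and Section 6 lists some remaining questions.

## 2. The geometric framework

We work over $\mathbb C$ and write $\operatorname{Tot}(E)=\operatorname{Spec}\operatorname{Sym}E^*$. A bundle on a curve is nef (respectively ample) exactly when its nonzero quotient bundles have degree $\ge0$ (respectively $>0$). Nefness is preserved by extensions, tensor products and symmetric powers, and semistability is preserved by tensor products [Lz, §§6.2, 6.4].

Let $N_+\subseteq N$ be the part of the Harder–Narasimhan filtration with slopes $\ge0$. It is nef, it has the largest degree of any subbundle, and $N/N_+$ is negative. Put
$$m=\deg N_+,\qquad b=-\deg(N/N_+).$$
Condition (I) then says that $b\ge2m+1$.

**Two charts.** The manifold (1) is a torsor under $\mathcal O(-b)$ over $\operatorname{Tot}(\bigoplus\mathcal O(m_i))$, and every such torsor has this form. If $F(t,0)=0$, then $x=y=0$ defines a rational curve. Its normal bundle is the extension of $\bigoplus\mathcal O(m_i)$ by $\mathcal O(-b)$ given by the part of $F$ that is linear in $x$. All extensions arise in this way.

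**Cones and towers.** A *cone* over a variety $S$ is $X=\operatorname{Spec}A$, where $A=\bigoplus_{k\ge0}A_k$ is a graded $\mathcal O_S$-algebra that is locally a polynomial algebra on variables of positive weight. We also write $A=A(X)$. The ideal $A_{>0}$ defines a section, the *vertex*. Products of cones are taken over $S$.

Take a cone $X'=\operatorname{Spec}B$, a bundle $Q$ on $S$, an integer $w$ larger than all the weights of $X'$, and a class $\xi\in H^1(S,Q\otimes B_w)$. The $Q$-torsor $X\to X'$ with class $\xi$ is glued by $y\mapsto y+\xi_{\alpha\beta}$. It is a cone in which the new variables $y$ have weight $w$. Its restriction to the vertex of $X'$ is $\operatorname{Tot}(Q)$, and
$$\xi\text{ maps to zero in }H^1(S,Q\otimes A(X)_w).\tag{2}$$

A *tower* is a cone built from $S$ by products and such torsors. Let $Q_1,\dots,Q_n$ be the bundles used. We need two properties.

* The cocycles have no linear terms. So the vertex has normal bundle $\bigoplus Q_i$, and over any affine open set the tower is isomorphic to $\operatorname{Tot}(\bigoplus Q_i)$ by a map inducing the identity on this normal bundle.
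* Each $A_k$ is filtered by tensor products of symmetric powers of the $Q_i^*$. If $S=C$ and all $Q_i^*$ are nef, then all $A_k$ are nef.

**The blow-down.** For a cone $X$, let $\pi:Y=\operatorname{Proj}A\to S$ and $L=\mathcal O_Y(\ell)$. We take $\ell$ sufficiently divisible, depending only on the weights, so that $L$ is the tautological line bundle of an embedding $Y\subseteq\mathbb P(A_\ell)$. Thus $L$ is relatively ample, and it is nef if $A_\ell$ is nef.

**Lemma 1.** *If $X$ is a cone over $C$ and $L$ is ample, then the vertex is exceptional.*

*Proof.* After replacing $\ell$ by a multiple, $L$ is very ample and $\pi_*L=A_\ell$. A basis of $H^0(C,A_\ell)$ gives a homogeneous map $X\to\mathbb C^n$ whose zero set is the vertex and whose other fibers are finite. It is proper by homogeneity. Its Stein factorization is the blow-down. ∎

## 3. Preliminary results

### 3.1 The inequalities are necessary

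We include a proof of the known half of Theorem 1, since we need the strict inequality for arbitrary complex manifolds. The weighted filtration is that of Nakayama and Ando, and the estimate of vanishing orders is a standard argument of Tougeron.

**Proposition 1.** *The normal bundle of a smooth exceptional curve satisfies* (I) *and* (II).

*Proof.* Let $\varphi$ be the blow-down and $I$ the ideal of $C$. Given $M\subseteq N$ of corank $q$, let $J\subseteq I$ be the preimage of $(N/M)^*\subseteq I/I^2$, and set
$$I_k=\sum_{i+2j\ge k}I^iJ^j.$$
In local coordinates $(t,x,y)$ with $I=(x,y)$ and $J=(y)+I^2$, this is the monomial filtration with weights $(0,1,2)$. Hence $I_k/I_{k+1}$ is filtered by the bundles $\operatorname{Sym}^iM^*\otimes\operatorname{Sym}^j(N/M)^*$ with $i+2j=k$. Summing Riemann–Roch over these bundles gives
$$\chi(\mathcal O_X/I_k)=-\frac{\deg N+\deg M}{2^{q+1}(r+1)!}\,k^{r+1}+O(k^r).\tag{3}$$
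The fibers of $\varphi$ have dimension at most one, so $R^2\varphi_*I_k=0$. Therefore $h^1(\mathcal O_X/I_k)$ is bounded by the length of $R^1\varphi_*\mathcal O_X$, which is finite.

Composing $\varphi$ with a finite projection gives a map $f$ from a neighborhood of $C$ to $\mathbb C^{r+1}$, with $f(C)=0$ and Jacobian not identically zero. Let $e$ be the order of the Jacobian at a fixed point of $C$. For a polynomial $u$, the chain rule and Cramer's rule give, at that point,
$$\operatorname{ord}(\partial_iu\circ f)\ge\operatorname{ord}(u\circ f)-e-1 .$$
Differentiating until a nonzero constant is reached, we find that $\operatorname{ord}(u\circ f)\le(e+1)\deg u$ for $u\ne0$.

Since $I_k\subseteq I^{\lceil k/2\rceil}$, the polynomials of degree less than $k/(2e+2)$ inject into $H^0(\mathcal O_X/I_k)$. The leading coefficient in (3) is thus positive, which proves (I).

The Douady space of $X$ has dimension at least $h^0(N)-h^1(N)$ at $[C]$ [Nam]. For $C=\mathbb P^1$ this number is $\deg N+r$. As $[C]$ is isolated, (II) follows. ∎

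### 3.2 Exceptional curves in families

A complex manifold is *1-convex* if it has a continuous exhaustion function that is strictly plurisubharmonic (psh) outside a compact set. We use the following result [Gr, Nar].

**Theorem (Grauert, Narasimhan 1962).** *In a 1-convex manifold, the union of the irreducible compact analytic sets of positive dimension is a compact analytic set. Its connected components can be blown down to points, and the result is a normal Stein space.*

The next two lemmas are close to the theory of 1-convex maps in [KS, Ri]. We prove them directly.

Let $s:\mathcal X\to\mathbb C^j$ be a holomorphic submersion with fibers $X_s$, and let $C$ be exceptional in $X_0$. Pull back a squared norm from a local embedding of the blow-down and rescale it. This gives a smooth function $\phi\ge0$ near $C$ in $X_0$, with $\{\phi\le4\}$ compact, which vanishes exactly on $C$ and is strictly psh elsewhere.

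Extend $\phi$ independently of $s$, using a smooth trivialization of the family near this compact set. For $|s|\le\epsilon_0$ with $\epsilon_0$ small, $\phi$ is strictly psh on $X_s\cap\{1\le\phi\le3\}$. Hence
$$\Omega_s=X_s\cap\{\phi<3\}\quad\text{is 1-convex.}\tag{4}$$

**Lemma 2.** *If only countably many $X_s$ contain a compact analytic set of positive dimension, then $C$ is exceptional in $\mathcal X$.*

*Proof.* Choose $\alpha>0$ so that $\phi_1=\phi+\alpha|s|^2-2$ is strictly psh on $\{1\le\phi\le3,\ |s|\le\epsilon_0\}$. Choose $\epsilon<\epsilon_0/2$ such that $4\alpha\epsilon^2<1/2$ and the sphere $|s|=\epsilon$ misses the countable set.

For $s$ on this sphere, $\Omega_s$ is Stein and so carries a smooth strictly psh function. That function remains strictly psh on $\{\phi\le2\}$ in nearby fibers. A partition of unity in $s$ now gives a smooth function $\psi$ near a shell
$$\{\phi\le2,\ \ \epsilon-\delta\le|s|\le\epsilon+\delta\},\qquad 0<\delta<\epsilon,$$
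which is strictly psh along the fibers. For large $\beta$, the function $\psi_1=\psi+\beta(|s|^2-\epsilon^2)$ is strictly psh on the shell, is less than $-3$ where $|s|=\epsilon-\delta$, and is positive where $|s|=\epsilon+\delta$.

On $\{\phi\le2,\ |s|\le\epsilon+\delta\}$, let $\rho$ be $\max(\phi_1,\psi_1)$ on the shell and $\phi_1$ elsewhere. Then $\rho$ is continuous, nonnegative on the boundary, and strictly psh where $\rho>-1/2$. So $\{\rho<0\}$ is a 1-convex neighborhood of $C$, with exhaustion $-1/\rho$.

The map $s$ is constant on any connected compact analytic set. A connected compact analytic subset of $\{\rho<0\}$ containing $C$ therefore lies in $\Omega_0$ and equals $C$. ∎

**Lemma 3.** *Let $N$ have a filtration by subbundles with associated graded bundle $N_0$. Suppose that some tower over $C$ has exceptional vertex with normal bundle $N_0$. Then $N$ is the normal bundle of an exceptional section of an algebraic $\mathbb A^r$-bundle over $C$.*

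*Proof.* Cover $C$ by two affine open sets. The tower is obtained by regluing $\operatorname{Tot}(N_0)$ with an automorphism $\gamma$ that is tangent to the identity along the zero section. The bundle $N$ is obtained by regluing $N_0$ with a block unipotent matrix $n$.

Conjugating $n$ by powers of $s$ on the blocks gives a polynomial family $n_s$ with $n_0=1$. Let $X_s$ be glued by $n_s\circ\gamma$. For $s\ne0$, its zero section $C$ has normal bundle $N$. For small $s$, this section lies in a 1-convex open set, by (4).

Let $\Sigma\supseteq C$ be the connected compact analytic set that is blown down there. It is a curve, because the fibers of $X_s\to C$ are affine. We must separate $C$ from the other components of $\Sigma$.

Near $\Sigma$, take a smooth psh function $\psi\ge0$ that vanishes exactly on $\Sigma$ and is strictly psh elsewhere. On each other component choose a smooth point of $\Sigma$. Choose disjoint coordinate neighborhoods $\{|z|\le1,\ |w|\le1\}$ of these points in which $\Sigma=\{w=0\}$. For small $\delta$, the set $W=\{\psi<\delta\}$ is relatively compact and misses each set $\{|z|\le1,\ |w|=1\}$.

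Remove the closed hypersurfaces $\{z=0\}$ from $W$ to get $W^\circ$. The functions
$$\max\big(0,\ -\log|z|+|z|^2+|w|^2-3\big)$$
vanish for $|z|\ge1/2$, so they extend by zero to a psh function $\chi$ on $W^\circ$. Then $(\delta-\psi)^{-1}+\chi$ is an exhaustion of $W^\circ$ that is strictly psh outside the compact set $\Sigma\cap\{\chi=0\}$. Thus $W^\circ$ is 1-convex, and its only compact curve is $C$. ∎

## 4. Genus zero

This section proves **Theorem 2**: *every bundle on $\mathbb P^1$ satisfying* (I) *and* (II) *occurs in a geometry of the form* (1).

Write $N=P\oplus N'$, where $P=\bigoplus_{i=1}^p\mathcal O(m_i)$ collects the summands of positive degree. Then $\deg P=m$ and $\deg N'=-b$.

### 4.1 The case $N=P\oplus\mathcal O(-b)$

If $p=0$, we take $\operatorname{Tot}(\mathcal O(-b))$. Assume that $p\ge1$, and put $e=b-2m\ge1$.

**The resolved geometry.** Regard $h_i(t)=1-(t/i)^{2m_i}$ and $t^{2m_i}$ as sections of $\mathcal O(2m_i)$, for $i=1,\dots,p$. The zeros of the $h_i$ are simple and pairwise distinct. Let $X'\subset\operatorname{Tot}(P)\times\mathbb C^{p+1}$ be defined by
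$$x_i^2=f_i(t):=s_ih_i(t)+s_0t^{2m_i},\qquad i=1,\dots,p.\tag{5}$$
It is finite over $\mathbb P^1\times\mathbb C^{p+1}$.

At each point of $\mathbb P^1$ at most one $h_i$ vanishes, and $t^{2m_i}$ does not vanish there. So the map $\mathcal O^{p+1}\to\bigoplus\mathcal O(2m_i)$, $s\mapsto(f_i)$, is surjective with kernel $\mathcal O(-2m)$. Hence $X'$ is an $\mathcal O(-2m)$-torsor over $\operatorname{Tot}(P)$. Near $t=0$ it has coordinates $(t,x,s_0)$.

We modify $X'$ over $t=0$ only, replacing the coordinate $s_0$ by $y$, where
$$s_0=x_1^3+\dots+x_p^3+t^ey.\tag{6}$$
The result $X$ is an $\mathcal O(-b)$-torsor over $\operatorname{Tot}(P)$. It contains the curve $C$ given by $x=s=y=0$.

Equations (5) and (6) have no terms linear in $x$. So $s=y=0$ trivializes the torsor on the first-order neighborhood of the zero section. It follows that $X$ has the form (1), with a function $F_0$ vanishing to second order along $x=0$. The normal bundle of $C$ is $P\oplus\mathcal O(-b)$.

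**Locating the compact curves.** Let $\Gamma\subset X$ be an irreducible compact curve. The functions $s_i$ are constant on $\Gamma$, and $\Gamma$ dominates $\mathbb P^1$. We claim that $\Gamma=C$ if $|s|$ is small.

The image $\Gamma'\subset X'$ has function field $\mathbb C(t)(\sqrt{f_1},\dots,\sqrt{f_p})$. Its Galois group acts on $\Gamma'$ by sign changes $x_i\mapsto\chi_i(\sigma)x_i$. The character $\chi_i$ is trivial exactly when $f_i$ is a square in $\mathbb C(t)$, where we count $0$ as a square.

Let $(a_1,\dots,a_p)$ be the $x$-coordinates of a point of $\Gamma'$ over $t=0$, so that $a_i^2=s_i$. Every point of $\Gamma'$ lifts to $X$. Equation (6) therefore gives
$$s_0=\sum_i\chi_i(\sigma)a_i^3\qquad\text{for all }\sigma.\tag{7}$$
Averaging over $\sigma$ shows that $s_0$ is the sum of those $a_i^3$ for which $f_i$ is a square.

Now $f_i=s_i+(s_0-i^{-2m_i}s_i)t^{2m_i}$ is a square only if $s_i=0$ or $s_i=i^{2m_i}s_0$. Hence $|s_0|\le\kappa|s_0|^{3/2}$ for a constant $\kappa$ independent of $\Gamma$. If $|s|$ is small, this forces $s_0=0$.

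Then $f_i=s_ih_i$, so the characters $\chi_i$ with $s_i\ne0$ are nontrivial and distinct. By independence of characters, (7) gives $a_i=0$ for these $i$, which contradicts $a_i^2=s_i$. So $s=0$, and $\Gamma=C$.

**Global holomorphic functions.** Let $\overline X$ be the blowup of $X'$ that is given near $t=0$ by
$$t^ey_1=\Big(s_0-\sum x_i^3\Big)y_0\quad\text{in }X'\times\mathbb P^1 .$$
It is projective over $\mathbb C^{p+1}$, and $X$ is the complement of the Cartier divisor $D=\{y_0=0\}$. This divisor is isomorphic to $\{t^e=0\}\subset X'$, so it is affine.

We apply a classical argument of Zariski. The maps
$$H^1(\overline X,\mathcal O((k-1)D))\to H^1(\overline X,\mathcal O(kD))$$
are surjections of finitely generated $\mathbb C[s]$-modules, so they are bijective for large $k$. All sections of $\mathcal O(kD)|_D$ then lift to $\overline X$, and $\mathcal O(kD)$ is generated by global sections $1,u_1,\dots,u_n$.

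These sections define a proper map $\overline X\to\mathbb C^{p+1}\times\mathbb P^n$, under which $X$ is the preimage of $\mathbb C^{p+1}\times\mathbb C^n$. Thus $(s,u):X\to\mathbb C^{p+1+n}$ is proper. For small $|s|$, the only curve it contracts is $C$. Its Stein factorization is the required blow-down.

### 4.2 The general case

Let $N'$ have rank $j+1\ge2$, and put $n=p+j=r-1$. Condition (II) reads
$$b\ge m+n+1.\tag{8}$$

**The resolved geometry.** A globally generated bundle on a curve has a trivial subbundle of corank one. Applying this to the dual of $N'$ gives an extension
$$0\to\mathcal O(-b)\to N'\to\mathcal O^j\to0 .$$
Let $T=\operatorname{Tot}(P\oplus\mathcal O^j)$, with fiber coordinates $(x,z)$. Let $\mathcal X\to T$ be the $\mathcal O(-b)$-torsor with
$$F=F_0(t,x)+\sum_{a=1}^jz_a\theta_a(t)+\Psi(t,x,z).$$
Here $F_0$ comes from §4.1 (with $F_0=0$ if $p=0$), and the $\theta_a$ represent the extension. The term $\Psi$ lies in the Fréchet space $\mathcal E$ of holomorphic functions on $\mathbb C^*\times\mathbb C^n$ that vanish to second order along $z=0$.

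For every $\Psi$, the curve $C$ has normal bundle $N$ in $\mathcal X$, and it is exceptional in the central fiber of $z:\mathcal X\to\mathbb C^j$. Compact analytic subsets of $\mathcal X$ have dimension at most one, since the fibers over $\mathbb P^1$ are Stein. By Lemma 2, Theorem 2 reduces to the following statement.

**Lemma 4.** *For some $\Psi\in\mathcal E$, only countably many fibers of $z$ contain a compact curve.*

*Proof.* An irreducible compact curve in $\mathcal X$ maps onto a compact curve $\Gamma\subset T$, which is algebraic by Chow's theorem. Let $f:\widetilde\Gamma\to T$ be the normalization of $\Gamma$. The torsor becomes trivial on a finite cover of $\widetilde\Gamma$. Taking traces, we get
$$f^*[F]=0\quad\text{in }H^1(\widetilde\Gamma,f^*\mathcal O(-b)).\tag{9}$$
It suffices to make (9) fail for all but countably many $\Gamma$ on which $z\ne0$.

These curves fall into countably many families. We may assume that each family has a simultaneous normalization and a smooth irreducible base $V$, locally closed in the Hilbert scheme. Fix one family. Let $h$ be the genus of $\widetilde\Gamma$ and $d\ge1$ its degree over $\mathbb P^1$.

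*The dimension of the family.* The variety $T$ is homogeneous under $H^0(P\oplus\mathcal O^j)\rtimes SL_2$, so its tangent bundle is globally generated. Let $N_f$ be the normal sheaf of $f$ modulo torsion. It is globally generated of rank $n$, and
$$\deg N_f\le(m+2)d+2h-2 .$$
A first-order embedded deformation of the integral curve $\Gamma$ is determined by its restriction to the smooth locus. Hence the tangent space of $V$ injects into $H^0(N_f)$.

Since $N_f$ is an extension of $\det N_f$ by $\mathcal O^{n-1}$, Riemann–Roch and (8) give
$$\dim V\le(n-1)+(m+2)d+h-1\le bd+h-1 .$$
The last number is the dimension of the group in (9).

*Transversality.* These groups form a vector bundle $\mathcal H$ on $V$, and $F$ defines a holomorphic section of $\mathcal H$. By Serre duality, the components of this section are contour integrals of $F$ over $|t|=1$. So the section depends continuously on $\Psi$.

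On each $\Gamma$ some $z_a$ is a nonzero constant. The Laurent polynomials in $\mathcal E$ therefore restrict onto all regular functions on $\Gamma\cap\{t\ne0,\infty\}$. They map onto $H^1(\Gamma,\mathcal O(-b))$, and hence onto the group in (9). By noetherianity, finitely many of them generate $\mathcal H$.

Fix a compact subset of $V$. The set of $\Psi$ for which the section is transverse to the zero section over this subset is open. It is dense by Sard's theorem, applied to the finitely many generators.

By Baire's theorem, one $\Psi$ gives a transverse section on all of $V$, for every family. As $\dim V\le\operatorname{rk}\mathcal H$, each of these sections has a discrete set of zeros. ∎

Theorem 2 follows.

## 5. Positive genus

This section proves **Theorem 3**: *on a curve of genus $g\ge1$, every bundle satisfying* (I) *occurs for a section of an $\mathbb A^r$-bundle.*

By Lemmas 1 and 3, we need a tower with ample $L$ whose normal bundle is the associated graded bundle of some filtration of $N$. Sections 5.1–5.3 study towers built from bundles of degree at most zero. Sections 5.4 and 5.5 reduce the problem to them.

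### 5.1 Bundles of degree zero

Let $\mathcal S$ be the abelian category of semistable bundles of degree zero on $C$. Its simple objects are the stable bundles. The image of a nef bundle in an object of $\mathcal S$ is a subobject, and the image of an ample bundle is zero.

Fix a point $c_0\in C$. The fiber at $c_0$ makes $\mathcal S$ a neutral Tannakian category. So finitely many objects generate, under sums, tensor products, duals and subquotients, the category of representations of a linear algebraic group [DM, §2].

Let $\lambda:\operatorname{Pic}(C)\to\mathbb Q$ be a homomorphism, to be chosen later. For stable $U\in\mathcal S$, put
$$\nu(U)=\lambda(\det U)/\operatorname{rk}U.$$

**Lemma 5.** *If $U,U'\in\mathcal S$ are stable, then every Jordan–Hölder factor $W$ of $U\otimes U'$ has $\nu(W)=\nu(U)+\nu(U')$.*

*Proof.* After twisting by line bundles of degree zero, we may assume that $\det U$ and $\det U'$ are trivial. The group $G$ of $U\oplus U'$ has a faithful semisimple representation, so it is reductive, though possibly disconnected.

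A $G$-invariant element of its Lie algebra acts on the fibers of $U$ and $U'$ by traceless scalars, so it is zero. By complete reducibility, the Lie algebra has no nonzero invariant linear form either. Every character of $G$ therefore has finite order. In particular $\det W$ is torsion, and $\nu(W)=0$. ∎

Let $U\in\mathcal S$ be stable, and let $0\ne v\in U|_{c_0}$. Denote by $F_k(v)$ the quotient of $\operatorname{Sym}^kU^*$ by the largest subobject whose fiber at $c_0$ consists of forms vanishing at $v$.

**Lemma 6.** *Let $k\ge2$, and let $E$ be a nonzero bundle satisfying one of the following:*

* *$\deg E<0$;*
* *$\deg E=0$ and $g\ge2$;*
* *$g=1$, $\operatorname{rk}U=1$ and $E\cong U^{\otimes k}$.*

*Then some $\eta\in H^1(E\otimes\operatorname{Sym}^kU^*)$ has nonzero image in $H^1(E\otimes F_k(v))$ for every $v\ne0$.*

We call such a class $\eta$ *nondegenerate*.

*Proof.* The fiber of $F_k(v)$ is the space of forms of degree $k$ restricted to the orbit of $v$ under the group of $U$. This orbit contains a basis, so $\operatorname{rk}F_k(v)\ge\operatorname{rk}U$. It follows that
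$$h^1(E\otimes F_k(v))\ge\operatorname{rk}U.$$
In the first two cases this is Riemann–Roch. In the third, $E\otimes F_k(v)=\mathcal O_C$.

Write $\operatorname{Sym}^kU^*=\bigoplus W_\alpha\otimes M_\alpha$, with distinct stable bundles $W_\alpha$ and vector spaces $M_\alpha$. Evaluation at $v$ gives maps $M_\alpha\to W_\alpha^*|_{c_0}$ that are polynomial in $v$, and $F_k(v)$ is obtained by dividing each $M_\alpha$ by the kernel. So the pairs $(\eta,[v])$ for which $\eta$ maps to zero form a closed algebraic set.

The map on $H^1$ is surjective. The fiber of this set over each $[v]$ therefore has codimension at least $\operatorname{rk}U$. Since $[v]$ varies in dimension $\operatorname{rk}U-1$, a general $\eta$ works. ∎

### 5.2 Trees of bundles

A *tree of bundles* is a finite rooted tree with the following data.

* The root $o$ carries a nonzero negative bundle $N_o$.
* Each other node $a$, with parent $a^+$, carries a stable bundle $N_a\in\mathcal S$, an integer $k_a\ge2$, and a nondegenerate class $\eta_a\in H^1(N_{a^+}\otimes\operatorname{Sym}^{k_a}N_a^*)$.

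We require that the bundles $\operatorname{Sym}^{k_a}N_a^*$ of two different children of the same node have no common stable summand.

Choose positive integer weights with $w_{a^+}=k_aw_a$. Starting from the leaves, we define a tower $X_e$ for each node $e$. It is the $N_e$-torsor of weight $w_e$ over $\prod_{a^+=e}X_a$ with class $\sum_{a^+=e}\tilde\eta_a$. Here $\tilde\eta_a$ is any lift of $\eta_a$ along the surjection
$$A(X_a)_{w_e}\to\operatorname{Sym}^{k_a}N_a^*$$
given by restriction to $\operatorname{Tot}(N_a)\subseteq X_a$. Lifts exist because $C$ is a curve.

**Lemma 7.** *Let $R$ be a graded quotient algebra of $A(X_o)$ with all $R_k\in\mathcal S$. Then $R_k=0$ for large $k$.*

*Proof.* Suppose not. Let $G$ be the group of $R_1,\dots,R_{w_o}$. These pieces generate $R$, so $G$ acts on the graded algebra $R|_{c_0}$.

By Borel's fixed point theorem, the unipotent radical of $G$ fixes a point of $\operatorname{Proj}R|_{c_0}$. Having no nontrivial characters, it fixes a nonzero point $v$ of $\operatorname{Spec}R|_{c_0}$. Being normal, it fixes every point of $Gv$.

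Let $\overline R$ be the quotient of $R$ corresponding to the ideal spanned by the homogeneous elements that vanish on $Gv$. The unipotent radical acts trivially on its fiber, so each $\overline R_k$ is semisimple in $\mathcal S$. Moreover:

$(*)$ *A map from a nef bundle to $\overline R_k$ is zero if its image at $c_0$ vanishes at $v$.*

Indeed, the image is a subobject, so its fiber is $G$-stable and vanishes on all of $Gv$.

Let $T_d$ be the product of the $X_a$ over the nodes of depth $d$. There are maps $X_o=T_0\to T_1\to\cdots$. Take the largest $d$ such that $v$ has nonzero image in $T_d$. By $(*)$, the ideal $A(T_{d+1})_{>0}$ maps to zero in $\overline R$. So $A(T_d)\to\overline R$ factors through $\operatorname{Sym}(\bigoplus N_a^*)$, where $a$ runs over the nodes of depth $d$, and $v$ determines a nonzero vector $(v_a)$.

If $d=0$, we obtain a nonzero map from the ample bundle $N_o^*$ to $\overline R_{w_o}$. This is impossible.

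If $d\ge1$, choose $a$ with $v_a\ne0$, and let $e=a^+$. By $(*)$, the image of $\operatorname{Sym}^{k_a}N_a^*$ in $\overline R_{w_e}$ is $F_{k_a}(v_a)$. By semisimplicity there is a projection of $\overline R_{w_e}$ onto this image. The projection kills the images belonging to the other children of $e$, since they share no stable summand with it.

The torsor class of $X_e$ therefore has the same image as $\eta_a$ in $H^1(N_e\otimes F_{k_a}(v_a))$. This image is zero by (2), contrary to the nondegeneracy of $\eta_a$. ∎

### 5.3 Null subvarieties

For a cone over $C$ and a subvariety $Z\subseteq Y$ of dimension $n\ge1$, define
$$\langle Z\rangle=\pi_*\big(c_1(L)^n\cap[Z]\big)\in\operatorname{Pic}(C).$$
We call $Z$ *null* if $\deg\langle Z\rangle=0$. A null subvariety dominates $C$, since $L$ is relatively ample.

**Lemma 8.** *Let $X=X_o\times\operatorname{Tot}(Q^0)$, where $X_o$ comes from a tree of bundles. Suppose that $Q^0$ has weight $w_o$ and is a direct sum, possibly empty, of stable bundles of degree zero with $\nu>0$. Then $L$ is nef, and every null subvariety satisfies $\lambda(\langle Z\rangle)<0$.*

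*Proof.* All $A(X)_k$ are nef, so $L$ is nef. Let $Z$ be null, and let $R$ be its homogeneous coordinate algebra. This is a sheaf of domains, and its graded pieces are nef bundles.

Suppose that $\deg R_k>0$ for some $k$. Then $R_k$ contains a nonzero ample subbundle $V$. For large $a$ divisible by $\ell$, the bundle $(\operatorname{Sym}^aV)(-c_0)$ is globally generated and has nonzero image in $R_{ak}(-c_0)$. So $(ak/\ell)L-\pi^*c_0$ is effective on $Z$. Nefness gives
$$(ak/\ell)\,L^n\cdot Z\ \ge\ L^{n-1}\cdot\pi^*c_0\cdot Z\ >\ 0,$$
a contradiction. Thus each $R_k$ is nef of degree zero, and so belongs to $\mathcal S$.

Lemma 7 now applies to the image of $A(X_o)$ in $R$. Since $R$ is a domain, this image vanishes in all positive degrees. So $R$ is a quotient of $\operatorname{Sym}(Q^0)^*$, and in particular $Q^0\ne0$. By Lemma 5 there is a $\delta>0$ such that
$$\lambda(\det R_{a\ell})\le-\delta\,a\operatorname{rk}R_{a\ell}\qquad\text{for all }a\ge1.\tag{10}$$

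For large $a$ we have $R_{a\ell}=\pi_*(L^a|_Z)$, and the higher direct images vanish. Its rank is a polynomial in $a$ of degree $n-1$. By Riemann–Roch for singular varieties [Fu, Theorem 18.3], its determinant is a polynomial in $a$ with coefficients in $\operatorname{Pic}(C)\otimes\mathbb Q$, of the form
$$\det R_{a\ell}=\frac{a^n}{n!}\langle Z\rangle+\text{terms of lower degree}.$$
Comparing the coefficients of $a^n$ in (10) proves the lemma. ∎

### 5.4 The resolved geometry

**Splitting the bundle.** Call a nonzero bundle an *atom* if it has degree $\ge0$ and all its nonzero proper subbundles have negative degree. Atoms are stable, so those of positive degree are ample. A subsheaf of an atom with full rank and degree $\ge0$ is again an atom.

Every nef bundle is filtered by atoms: take a nonzero subbundle of degree $\ge0$ and least rank, and repeat with the nef quotient. Apply this to $N_+$ and to $(N/N_+)^*$. We get a filtration of $N$ with associated graded bundle
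$$N_0=P\oplus U\oplus Q,\qquad P=\bigoplus P_i,\quad U=\bigoplus U_a,\quad Q=\bigoplus Q_j .$$
The $P_i$ and $Q_j^*$ are atoms of positive degree, and the $U_a$ are stable of degree zero. Also $\deg P=m$ and $\deg Q=-b$.

**The summands of degree zero.** We arrange the $U_a$ as the non-root nodes of a tree. The bundle at the root will be chosen in §5.5.

* If $g\ge2$, put all the $U_a$ in one chain below the root, with $k_a=2$.
* If $g=1$, the $U_a$ are line bundles [At]. For each isomorphism class of torsion bundles, put its members in one chain below the root, and choose $k_a\ge2$ with $U_a^{k_a}\cong U_a$. Make each non-torsion $U_a$ a child of the root, and choose their exponents so that their powers $U_a^{k_a}$ are pairwise non-isomorphic.

The condition on children of the same node holds in both cases. Lemma 6 supplies nondegenerate classes for all edges not ending at the root.

Give the root a weight $w$ divisible by $2\prod k_a$. The towers $X_a$ of the children of the root are now defined. Let $T$ be their product. Its vertex has normal bundle $U$.

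**The gluing.** Give $P$ weight $w/2$, and put
$$B=A(T\times\operatorname{Tot}(P)),\qquad \Xi=H^1(C,Q\otimes B_w).$$
Each $\xi\in\Xi$ defines a $Q$-torsor $X_\xi$ over $T\times\operatorname{Tot}(P)$. It is a tower with normal bundle $N_0$. The varieties $Y_\xi=\operatorname{Proj}A(X_\xi)$ form a projective family over the affine space $\Xi$.

**Proposition 2.** *If $b\ge2m+1$, then $L$ is ample on $Y_\xi$ for general $\xi\in\Xi$.*

### 5.5 Proof of Proposition 2

Suppose that the proposition is false.

**Step 1: A fixed divisor class.** Ampleness is an open condition, so $L$ is not ample on the generic fiber $Y_K$, where $K=\mathbb C(\Xi)$. By the Nakai–Moishezon criterion [Kl], there is an integral closed subscheme $Z\subseteq Y_K$ of dimension $n\ge1$ with $L^n\cdot Z\le0$.

The field $K$ is purely transcendental over $\mathbb C$, so $\operatorname{Pic}(C_K)=\operatorname{Pic}(C)$. Also $Z$ dominates $C_K$, by relative ampleness. Hence
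$$\Theta:=\langle Z\rangle\in\operatorname{Pic}(C),\qquad \deg\Theta\le0,\qquad L^{n-1}\cdot\pi^*c_0\cdot Z>0.\tag{11}$$

**Step 2: Elementary modifications.** Choose points $c_1,\dots,c_m\in C$ whose classes are linearly independent in $\operatorname{Pic}(C)\otimes\mathbb Q$ modulo the span of $\Theta$ and all $\det P_i$, $\det U_a$, $\det Q_j$. This is possible because $g\ge1$: the curve injects into $\operatorname{Pic}(C)$, whose torsion is countable, so any finite-dimensional $\mathbb Q$-subspace contains the classes of only countably many points.

Partition $\{1,\dots,m\}$ into sets $I_i$ of size $\deg P_i$. We can now choose $\lambda$ so that:

* $\lambda$ vanishes on $\Theta$ and on all the determinants above;
* $\lambda(c_l)>0$ for all $l\ge1$;
* the numbers $\sum_{l\in I_i}\lambda(c_l)/\operatorname{rk}P_i$ are pairwise distinct.

Near each $c_l$, take a local parameter $t$ and frames of $P$ and $Q$ compatible with their direct sum decompositions. Define $P'\subseteq P$ by replacing one frame vector $e_1$ of $P_i$ by $te_1$, where $l\in I_i$.

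Next, list the indices $j$, repeating each one $-\deg Q_j$ times. The list has length $b>2m$. Assign its first $2m$ entries in pairs to the points $c_l$. Define $Q'\supseteq Q$ near $c_l$ as follows.

* If the pair is $(j,j)$, replace a frame vector $f_1$ of $Q_j$ by $t^{-2}f_1$.
* If the pair is $(j,j')$ with $j\ne j'$, replace frame vectors $f_1$ of $Q_j$ and $f_2$ of $Q_{j'}$ by $t^{-1}f_1$ and $t^{-1}f_2$.

The modified summands $P_i'$ are atoms of degree zero, and the numbers $\nu(P_i')$ are distinct and nonzero. The duals of the $Q_j'$ are also atoms. Therefore
$$Q'=Q^-\oplus Q^0,$$
where $Q^-$ is negative and $Q^0$ is a sum of stable bundles of degree zero with $\nu>0$. Since $\deg Q'=2m-b<0$, we have $Q^-\ne0$.

Complete the tree of §5.4 by putting $Q^-$ at the root and attaching each $P_i'$ to the root as a leaf with exponent $2$. Lemma 6 gives the missing classes. The condition on the children of the root still holds, by Lemma 5 and because $\nu(U_a)=0$.

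The resulting tower $X_o$ is a $Q^-$-torsor over $T\times\operatorname{Tot}(P')$. So $X_o\times\operatorname{Tot}(Q^0)$ is a $Q'$-torsor over the same base. Call its class $\xi_0$.

**Step 3: The degeneration.** Let $S$ be the blowup of $C\times\mathbb A^1$ at the points $(c_l,0)$, $1\le l\le m$. Let $\rho:S\to C$ be the projection and $\epsilon$ the coordinate on $\mathbb A^1$. The fiber over $\epsilon=0$ is $C_0\cup E_1\cup\dots\cup E_m$, with $C_0\cong C$ and $E_l\cong\mathbb P^1$.

Define bundles $\mathcal P\subseteq\rho^*P$ and $\mathcal Q\supseteq\rho^*Q$ by the modifications of Step 2, using the twist $\mathcal O(-kE_l)$ in place of each factor $t^k$. They restrict to $P'$ and $Q'$ on $C_0$. On $E_l$ they restrict to
$$\mathcal O(1)\oplus(\text{trivial})\qquad\text{and}\qquad W_l\oplus(\text{trivial}),$$
where $W_l$ is $\mathcal O(-2)$ or $\mathcal O(-1)^2$. Put
$$\mathcal F=\mathcal Q\otimes A(\rho^*T\times\operatorname{Tot}(\mathcal P))_w.$$

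For either choice of $W_l$ there is an exact sequence
$$0\to W_l\to\mathcal O^{\operatorname{rk}W_l+1}\to\mathcal O(2)\to0$$
on $E_l$. Viewing $\mathcal O(2)$ as the square of the summand $\mathcal O(1)$, we get a class $\xi_l\in H^1(E_l,\mathcal F)$. The cone it defines is the product of a trivial cone with
$$\{(x,s)\in\operatorname{Tot}(\mathcal O(1))\times\mathbb C^{\operatorname{rk}W_l+1}:\ x^2=\text{the image of }s\}.$$
The coordinates $s$ and the coordinates of the trivial cone are global homogeneous functions whose common zero set is the vertex. So a power of $L$ is globally generated over $E_l$.

The restriction map
$$H^1(S,\mathcal F)\to H^1(C_0,\mathcal F)\oplus\bigoplus_lH^1(E_l,\mathcal F)$$
is surjective. Indeed, the underlying map of sheaves has cokernel of finite length, and $H^2$ of every coherent sheaf on $S$ vanishes. Lift $(\xi_0,\xi_1,\dots,\xi_m)$ to $S$.

The lift defines a cone over $S$, and its Proj is a projective family $\mathcal Y\to\mathbb A^1$. The generic fiber is $Y_{\xi(\epsilon)}$ for some $\xi(\epsilon)\in\Xi\otimes\mathbb C(\epsilon)$. On the special fiber $\mathcal Y_0$, the bundle $L$ is nef. This holds over $C_0$ by Lemma 8 and over each $E_l$ by the construction of $\xi_l$.

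**Step 4: Specialization.** Extend the cycle $Z$ to the field $K(\epsilon)$. Specialize the coordinates of $\Xi$ to those of $\xi(\epsilon)$, one at a time, and then specialize $\epsilon$ to $0$.

Each step takes place in a projective family over a discrete valuation ring. It preserves effective cycles, commutes with Chern classes and with pushforward to $C$, and fixes the constant class $\Theta$ [Fu, §20.3]. Let $\tau:\mathcal Y_0\to C$ be the projection. From (11) we obtain an effective $n$-cycle $Z_0$ on $\mathcal Y_0$ with
$$\tau_*\big(c_1(L)^n\cap Z_0\big)=\Theta,\qquad L^{n-1}\cdot\tau^*c_0\cdot Z_0>0.\tag{12}$$

Since $L$ is nef and $\deg\Theta\le0$, every component of $Z_0$ has $L$-degree zero [Kl]. A component lying over some $E_l$ is mapped to a point by $\tau$, so it contributes zero to both expressions in (12). By the inequality in (12), at least one component remains.

Thus $\Theta$ is a nonempty sum of classes $\langle Z'\rangle$, where each $Z'$ is a null subvariety for the cone $X_o\times\operatorname{Tot}(Q^0)$. Lemma 8 gives $\lambda(\Theta)<0$. This contradicts $\lambda(\Theta)=0$ and proves Proposition 2. ∎

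By Lemma 1, the vertex of a general $X_\xi$ is exceptional. Lemma 3 then replaces $N_0$ by $N$, which proves Theorem 3. Proposition 1 and Theorems 2 and 3 together prove Theorem 1.

## 6. Future directions

Theorem 1 places no restriction on the singularity obtained by blowing down. Which normal bundles remain if the singularity is required to be rational? What is the smallest possible length of $R^1\varphi_*\mathcal O_X$ for a given $N$?

The gluing in §4.1 is explicit, while the term $\Psi$ in §4.2 comes from Baire's theorem. It would be useful to have closed formulas for all splitting types, and equations for the corresponding singularities.

One can also ask for an analogue of Theorem 1 for nodal or reducible exceptional curves. There the conditions should involve all subcurves, as well as the way their normal directions meet at the nodes.
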